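\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\pf}{\mathcal{P}\!f}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Rh}{{\mathrm{R},h}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Modular flow of massless fermions on a cylinder\\ without the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Cadamuro, Fr\"ob and P\'erez-Nadal for the modular flow and the modular Hamiltonian of a massless Dirac fermion in an interval of a circle. It covers the antiperiodic ground state and their whole family of periodic ground states, mixed or pure. In each eigenspace of the zero-mode covariance, the periodic two-point function is a convex combination of two phase-rotated copies of the antiperiodic one. We show that the corresponding combination of two imaginary translations intertwines the periodic and antiperiodic two-point functions, and read off the flow. No resolvent, Riemann--Hilbert problem or spectral measure has to be computed. The proof also restores a cosine that is missing from the local term of the periodic flow as originally stated. The modular Hamiltonian is not affected by this correction.
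\end{abstract}

\section{Introduction}
\label{sec:intro}

Tomita--Takesaki theory~\cite{takesaki} assigns to a von Neumann algebra with a cyclic and separating vector a modular operator $\Delta$ and a flow $\sigma_t(A) = \Delta^{\ii t} A \Delta^{-\ii t}$. In quantum field theory these objects take the place of reduced density matrices and give access to relative entropies, see Ref.~\cite{witten} for a review. The vacuum flow is geometric for wedges~\cite{bw} and, for conformal fields, for double cones~\cite{hl}. Most explicit examples of non-local flows come from free fermions in two dimensions, beginning with the vacuum on a union of intervals~\cite{ch,rt}.

Free fermions are tractable because the modular data of a quasi-free state are functions of its two-point function $G$, restricted to the region~\cite{araki}. The single-particle flow and its generator are
\begin{equation}
\label{eq:KH}
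K(t) = \left( \frac{G}{1-G} \right)^{\ii t} , \qquad H = \ln \frac{G}{1-G} \,.
\end{equation}
The work lies in evaluating these functions, which is usually done through the resolvent of $G$. On a circle with periodic boundary conditions, Klich, Vaman and Wong~\cite{kvw} solved a Riemann--Hilbert problem, resummed the zero mode as a rank-one perturbation, and found a non-local $H$ for the maximally mixed ground state. The flow of that state was obtained from the resolvent in Ref.~\cite{efrs}. Resolvents also underlie the results for thermal states~\cite{bp,fr} and for excited states and their mixtures~\cite{kvw2,lmssw}, while Ref.~\cite{hollands} reaches a Riemann--Hilbert problem from the KMS condition. The general quasi-free ground state of the Dirac field, whose zero modes couple the chiralities, was treated by Cadamuro, Fr\"ob and P\'erez-Nadal~\cite{cfp}. They solve a two-component Riemann--Hilbert problem, analyze the resolvent at the ends of the spectrum, and integrate its jump. Here we obtain their result directly from the antiperiodic flow.

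Let $\psi$ be a massless Dirac field on a circle of length $L$, let $\mathcal{R} = [-\ell,\ell]$ with $2\ell < L$, and put $\mathcal{H} = L^2(\mathcal{R}) \otimes \mathbb{C}^2$. The states of Ref.~\cite{cfp} are the gauge-invariant quasi-free states with
\begin{equation}
\label{eq:pairing}
\omega\big( \psi(f) \psi(g)^\dagger \big) = \sum_{a,b=1}^2 \iint f_a(x) \, G_{ab}(x,y) \, g_b^*(y) \dd x \dd y \,,
\end{equation}
where for antiperiodic (Neveu--Schwarz) and periodic (Ramond) boundary conditions
\begin{align}
G^\NS_{ab}(x,y) &= \frac{1}{2} \delta_{ab} \, \delta(x-y) + \frac{\Sigma_{ab}}{2 \ii L} \, \pf \frac{1}{\sin\left[ \frac{\pi}{L} (x-y) \right]} \,, \label{eq:GNS} \\
G^\Rh_{ab}(x,y) &= \frac{1}{2} \delta_{ab} \, \delta(x-y) + \frac{\Sigma_{ab}}{2 \ii L} \, \pf \cot\left[ \frac{\pi}{L} (x-y) \right] + h_{ab} \,. \label{eq:GR}
\end{align}
Here $\Sigma = \operatorname{diag}(1,-1)$, $\pf$ is the principal value, and $h$ is any Hermitian matrix with eigenvalues $|h_j| \leq \frac{1}{2L}$. We write it as
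\begin{equation}
h = h_1 \Pi_1 + h_2 \Pi_2 \,, \qquad \Pi_{1,2} = \frac{1}{2} \begin{pmatrix} 1 \pm \cos\chi & \pm \sin\chi \, \ee^{\ii\phi} \\ \pm \sin\chi \, \ee^{-\ii\phi} & 1 \mp \cos\chi \end{pmatrix} ,
\end{equation}
where $\chi$ is the angle called $\psi$ in Ref.~\cite{cfp}. Let $\mathfrak{A}(\mathcal{R})$ be the von Neumann algebra generated by the $\psi(f)$ with $f \in \mathcal{H}$, in the representation where $\omega$ is given by a cyclic vector $|0\rangle$. The results involve the functions
\begin{equation}
\Omega_1(x) = \ln \frac{\sin\left[ \frac{\pi}{L} (\ell+x) \right]}{\sin\left[ \frac{\pi}{L} (\ell-x) \right]} \,, \qquad \Omega_2(x) = \Omega_1(-x) = - \Omega_1(x) \,,
\end{equation}
and the matrix-valued distribution $N = n_1 \Pi_1 + n_2 \Pi_2$ with
\begin{equation}
\label{eq:N}
n_j(\xi) = \begin{cases} \displaystyle \left( \frac{1 + 2 L h_j}{1 - 2 L h_j} \right)^{\frac{\ii L \xi}{4\pi\ell}} \pf \frac{1}{\sinh\left( \frac{L \xi}{4\ell} \right)} & \text{if } |h_j| < \frac{1}{2L} \,, \\[3ex] \displaystyle \pm \frac{4\pi\ii\ell}{L} \, \delta(\xi) & \text{if } h_j = \pm \frac{1}{2L} \,. \end{cases}
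\end{equation}
We prove the main theorem of Ref.~\cite{cfp}, Theorem~2 there, in the following form:

\begin{theorem}
\label{thm:flow}
For each of these states, $|0\rangle$ is separating for $\mathfrak{A}(\mathcal{R})$, and the modular flow is
\begin{equation}
\label{eq:action}
\sigma_t\big( \psi_a(x) \big) = \sum_{b=1}^2 \int_\mathcal{R} K_{ab}(t,x,y) \, \psi_b(y) \dd y \,,
\end{equation}
where both sides may be smeared with any $f \in \mathcal{H}$. It extends multiplicatively to products of fields, and by weak continuity to $\mathfrak{A}(\mathcal{R})$. With $\xi_{ab} = 2\pi t - \Omega_a(x) + \Omega_b(y)$, the kernels of the operators $K(t)$ in~\eqref{eq:KH} are, for $t \neq 0$,
\begin{align}
K^\NS_{ab}(t,x,y) &= \frac{2\pi}{L} \frac{\sinh(\pi t)}{\sin\left[ \frac{\pi}{L} (x-y) \right]} \, \delta(\xi_{ab}) \, \Sigma_{ab} \,, \label{eq:KNS} \\
K^\Rh_{ab}(t,x,y) &= \cos\left[ \frac{\pi}{L} (x-y) \right] K^\NS_{ab}(t,x,y) + \frac{\sinh(\pi t)}{2\ell} \, N_{ab}(\xi_{ab}) \,. \label{eq:KR}
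\end{align}
\end{theorem}

This differs from the statement in Ref.~\cite{cfp} in two places. First, the cosine in~\eqref{eq:KR} is absent there. It does appear in the jump of the periodic resolvent in section~4 of that work, and is lost in the next step, where the first term of the jump is identified with the antiperiodic one. We explain in section~\ref{sec:flow} why it cannot be omitted. Second, Ref.~\cite{cfp} contracts the test function with the second argument of $K$. It has to occupy the same argument in $K$ as in $G$, which for the pairing~\eqref{eq:pairing} is the first. This second point has no effect on the kernels.

Differentiating at $t = 0$ gives Theorem~3 of Ref.~\cite{cfp} with unchanged kernels, together with the exact single-particle domain:

\begin{theorem}
\label{thm:ham}
The generators $H$ in~\eqref{eq:KH} have the kernels
\begin{align}
H^\NS_{ab}(x,y) &= 2 \ii L \, \frac{\sin^2\left( \frac{\pi\ell}{L} \right) - \sin\left( \frac{\pi x}{L} \right) \sin\left( \frac{\pi y}{L} \right)}{\sin\left( \frac{2\pi\ell}{L} \right)} \, \delta'(x-y) \, \Sigma_{ab} \,, \label{eq:HNS} \\
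H^\Rh_{ab}(x,y) &= H^\NS_{ab}(x,y) - \frac{\ii\pi}{2\ell} \, N_{ab}\big( \Omega_b(y) - \Omega_a(x) \big) \,. \label{eq:HR}
\end{align}
Their difference is bounded. Their common domain $\mathcal{D}$ consists of the $f \in \mathcal{H}$ for which the distribution $H f$ on $(-\ell,\ell)$ is square integrable, and it contains $C^1(\mathcal{R}) \otimes \mathbb{C}^2$. Polynomials in fields smeared with functions in $\mathcal{D}$ map $|0\rangle$ into the domain of $\ln\Delta$, which acts on such vectors by
\begin{equation}
\label{eq:comm}
\ln\Delta \, |0\rangle = 0 \,, \qquad [ \ln\Delta, \psi_a(x) ] = \sum_{b=1}^2 \int_\mathcal{R} H_{ab}(x,y) \, \psi_b(y) \dd y \,.
\end{equation}
\end{theorem}

The pure states, $|h_1| = |h_2| = \frac{1}{2L}$, are included in both theorems. That their modular data are also limits of those of mixed states, as in Corollaries~1 and~2 of Ref.~\cite{cfp}, holds in a stronger topology:

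\begin{corollary}
\label{cor:pure}
The operators $K^\Rh(t)$ and $H^\Rh - H^\NS$ are strongly continuous in $h$ on the closed set $\|h\| \leq \frac{1}{2L}$. For a pure state they are given by~\eqref{eq:KR} and~\eqref{eq:HR} with $N(\xi) = 8\pi\ii\ell \, h \, \delta(\xi)$.
\end{corollary}

The proof has three steps. In section~\ref{sec:states} we pass to the coordinate $u = \Omega_a(x)$, in which the antiperiodic flow is a translation. This is the classical diagonalization of the finite Hilbert transform~\cite{kp,ch}. We also use two observations of Ref.~\cite{kvw}: boundary conditions are changed by conjugating with a phase, and the zero mode contributes a term of rank one. Section~\ref{sec:intertwiner} contains the step that we believe to be new, an explicit operator with dense range that intertwines the two-point functions of the two sectors. It resembles the operators that generate eigenfunctions of reflectionless difference equations from plane waves~\cite{ruijsenaars,os}, but we need no result from that theory. In section~\ref{sec:flow} we commute a translation through this operator and obtain the theorems. Section~\ref{sec:outlook} is an outlook. The only specialized results that we quote are Araki's formula~\eqref{eq:KH}, which is also the starting point of Ref.~\cite{cfp}, and the Fourier transform of $1/\sinh$.

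\section{States, propagators and the modular coordinate}
\label{sec:states}

On the whole circle, the two-point function of a ground state equals $1$ on modes of positive energy and $0$ on modes of negative energy. For the first chirality these modes contribute $\frac{1}{L} \sum_{n > 0} \ee^{- 2\pi\ii n (x-y-\ii 0)/L}$, with $n$ half-integer in the antiperiodic case and integer in the periodic case. For the second chirality $x$ and $y$ change sign. On the two periodic zero modes the two-point function is an arbitrary matrix between $0$ and $1$, which we write as $\frac{1}{2} + L h$. Summing the geometric series gives~\eqref{eq:GNS} and~\eqref{eq:GR}. In particular, these kernels define operators $0 \leq G \leq 1$ on $\mathcal{H}$.

We use Araki's result~\cite{araki} in the following form. Suppose that $\psi(f)$ is linear in $f$, and that a gauge-invariant quasi-free state has $\omega( \psi(f) \psi(g)^\dagger ) = (g, S f)$, where $0 \leq S \leq 1$ has neither $0$ nor $1$ as an eigenvalue. Then its cyclic vector is separating, and $\sigma_t(\psi(f)) = \psi( [S/(1-S)]^{\ii t} f )$. By~\eqref{eq:pairing}, our $S$ is the transpose $G^\top$, and transposition commutes with the functional calculus. Hence $\sigma_t(\psi(f)) = \psi( K(t)^\top f )$, which is~\eqref{eq:action}, and the extension to $\mathfrak{A}(\mathcal{R})$ holds because $\sigma_t$ is unitarily implemented. To prove Theorem~\ref{thm:flow} we therefore have to exclude the eigenvalues $0$ and $1$, and to compute $K(t)$.

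Put
\begin{equation}
\alpha = \frac{2\pi\ell}{L} \in (0,\pi) \,, \qquad u = \Omega_1(x) \in \mathbb{R} \,, \qquad \theta(u) = \frac{\pi x}{L} \,, \qquad r(u) = \sqrt{ \frac{\dd x}{\dd u} } \,.
\end{equation}
With $s_\pm = \sin(\alpha/2 \pm \theta)$ we have $\ee^u = s_+/s_-$ and $r^2 = L s_+ s_-/(\pi \sin\alpha)$. Thus $r$ and $\theta' = \pi r^2/L$ are bounded, and $\int r^2 \dd u = 2\ell$. The addition theorem gives $s_+ \ee^{\pm\ii\alpha/2} + s_- \ee^{\mp\ii\alpha/2} = \sin\alpha \, \ee^{\pm\ii\theta}$, which is the identity
\begin{equation}
\label{eq:basic}
r(u) \cosh\frac{u \pm \ii\alpha}{2} = \gamma \, \ee^{\pm\ii\theta(u)} \,, \qquad \gamma = \sqrt{ \frac{L \sin\alpha}{4\pi} } \,.
\end{equation}
Multiplying the version with the upper sign at $u$ by the version with the lower sign at $v$ and taking the imaginary part, we get
\begin{equation}
\label{eq:sine}
\sin[ \theta(u) - \theta(v) ] = \frac{2\pi}{L} \, r(u) \, r(v) \sinh\frac{u-v}{2} \,.
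\end{equation}

We identify $\mathcal{H}$ with $L^2(\mathbb{R}) \otimes \mathbb{C}^2$ through the unitary map $f_a \mapsto r \cdot (f_a \circ \Omega_a^{-1})$. Kernels then transform as
\begin{equation}
\label{eq:kernels}
M_{ab}(u,v) = r(u) \, r(v) \, M_{ab}(x,y) \,, \qquad u = \Omega_a(x) \,, \quad v = \Omega_b(y) \,.
\end{equation}
This includes principal values, since an excised interval of radius $\epsilon$ remains symmetric up to $\mathcal{O}(\epsilon^2)$. Our Fourier transform is $\tilde g(k) = \int \ee^{\ii k u} g(u) \dd u$, so that $P = \ii \partial_u$ multiplies $\tilde g$ by $k$. The integral $\int_0^\infty \sin(k w)/\sinh\left( \frac{\pi w}{2b} \right) \dd w = b \tanh(b k)$~\cite[3.981.1]{gr} shows that for $b > 0$ and $c \in \mathbb{R}$
\begin{equation}
\label{eq:tanh}
\tanh(b P - c) \quad\text{has the kernel}\quad \frac{\ee^{-\ii c (u-v)/b}}{2 \ii b} \, \pf \frac{1}{\sinh\left[ \frac{\pi}{2b} (u-v) \right]} \,.
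\end{equation}

Because $\Omega_2(x) = \Omega_1(-x)$, the identification reflects the second chirality, and this removes the sign $\Sigma$ from~\eqref{eq:GNS} and~\eqref{eq:GR}. By~\eqref{eq:sine}, $G^\NS$ now acts on each component with the kernel $\frac{1}{2} \delta(u-v) + \pf \left[ 4\pi\ii \sinh\frac{u-v}{2} \right]^{-1}$. We keep the name $G^\NS$ for this operator on $L^2(\mathbb{R})$. By~\eqref{eq:tanh},
\begin{equation}
\label{eq:NSdiag}
G^\NS = \frac{1 + \tanh(\pi P)}{2} \,, \qquad K^\NS(t) = U_t \equiv \ee^{2\pi\ii t P} \,, \qquad (U_t g)(u) = g(u - 2\pi t) \,,
\end{equation}
and $G^\NS$ has no eigenvalues.

In the periodic case the only matrix left is $h$. Hence $G^\Rh = \sum_j G^{h_j} \otimes \Pi_j$, where $G^\eta$ denotes the $11$ component of~\eqref{eq:GR} with $h_{11}$ replaced by the number $\eta$. It suffices to study one such operator. We fix $|\eta| \leq \frac{1}{2L}$ and set
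\begin{equation}
p = \tfrac{1}{2} + L \eta \,, \qquad q = \tfrac{1}{2} - L \eta \,, \qquad G_\pm = \ee^{\pm\ii\theta} \, G^\NS \, \ee^{\mp\ii\theta} \,,
\end{equation}
so that $p, q \geq 0$ and $p + q = 1$. Since $\ee^{\pm\ii z}/\sin z = \cot z \pm \ii$, the operators $G_\pm$ are the $G^\eta$ with $\eta = \pm \frac{1}{2L}$. The constant function has become $r$, and therefore
\begin{equation}
\label{eq:convex}
G^\eta = p \, G_+ + q \, G_- \,, \qquad (G_+ - G_-) f = \frac{1}{L} \, (r,f) \, r \,.
\end{equation}

\section{Intertwiner}
\label{sec:intertwiner}

Let $\mathcal{E}$ be the space of $g \in L^2(\mathbb{R})$ such that $\ee^{c |k|} \tilde g(k)$ is square integrable for every $c$. It is invariant under bounded functions of $P$. By Fourier inversion, every $g \in \mathcal{E}$ is entire and bounded on horizontal strips, and $(\ee^{\mp\alpha P} g)(u) = g(u \mp \ii\alpha)$. On $\mathcal{E}$ we define
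\begin{equation}
\label{eq:T}
T_\pm = \ee^{\pm\ii\theta} \, \ee^{\mp\alpha P} \,, \qquad T = p \, T_+ + q \, T_- \,.
\end{equation}
Since $G^\NS$ is a function of $P$, we have $G_\pm T_\pm = T_\pm G^\NS$. This would hold for translations of any size. The reason for choosing $\mp\ii\alpha$ is that, by~\eqref{eq:basic}, $r T_+ g$ and $r T_- g$ are then translates of one and the same function:
\begin{equation}
\label{eq:Phi}
r(u) \, (T_\pm g)(u) = \Phi(u \mp \ii\alpha) \,, \qquad \Phi(z) = \frac{\gamma \, g(z)}{\cosh(z/2)} \,.
\end{equation}

\begin{lemma}
\label{lem:intertwine}
For every bounded Borel function $F$ on $[0,1]$ and every $g \in \mathcal{E}$,
\begin{equation*}
F(G^\eta) \, T g = T \, F(G^\NS) \, g \,.
\end{equation*}
\end{lemma}

\begin{proof}
As $\alpha < \pi$, the function $\Phi$ is holomorphic and exponentially decaying in the strip $|\operatorname{Im} z| \leq \alpha$. By Cauchy's theorem its integrals along the two edges agree, that is, $(r, T_+ g) = (r, T_- g)$. From~\eqref{eq:convex} we obtain
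\begin{equation*}
G^\eta T g = p \, G_+ T_+ g + q \, G_- T_- g - p q \, (G_+ - G_-) (T_+ g - T_- g) = T G^\NS g \,,
\end{equation*}
because the term with $p q$ vanishes. Iteration proves the claim for polynomials. Both sides of the claim are continuous under bounded pointwise limits of $F$, the right-hand side because $T_\pm F(G^\NS) g = \ee^{\pm\ii\theta} F(G^\NS) \, \ee^{\mp\alpha P} g$. It therefore holds for all bounded Borel functions.
\end{proof}

To apply the lemma to a given $f$, we have to split $f$ into the two parts $p \, T_+ g$ and $q \, T_- g$. By~\eqref{eq:Phi} this is a difference equation for $\Phi$ with constant coefficients, which is solved by a division in Fourier space. Define
\begin{equation}
\label{eq:tau}
E(k) = p \, \ee^{-\alpha k} + q \, \ee^{\alpha k} \,, \qquad \tau(k) = \frac{p \, \ee^{-\alpha k} - q \, \ee^{\alpha k}}{E(k)} \,,
\end{equation}
and note that $|\tau| \leq 1$ on the real line.

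\begin{lemma}
\label{lem:split}
For all $f$ in a dense subspace of $L^2(\mathbb{R})$ there is $g \in \mathcal{E}$ with
\begin{equation*}
T g = f \,, \qquad r \, (p \, T_+ - q \, T_-) \, g = \tau(P) \, (r f) \,.
\end{equation*}
\end{lemma}

\begin{proof}
Take $f(u) = \ee^{-u^2 + \ii\lambda u}/r(u)$ with $\lambda \in \mathbb{R}$. These functions are square integrable by~\eqref{eq:basic}. They span a dense subspace: if $f_0$ is orthogonal to all of them, then the integrable function $f_0^* \, \ee^{-u^2}/r$ has vanishing Fourier transform, so $f_0 = 0$.

Define $\Phi$ by $\tilde\Phi = \widetilde{r f}/E$. The numerator is a Gaussian, and for real $k$ and $|\kappa| \leq \frac{1}{2}$
\begin{equation*}
\operatorname{Re} E(k + \ii\kappa) = E(k) \cos(\alpha\kappa) \geq \ee^{-\alpha |k|} \cos(\alpha/2) > 0 \,,
\end{equation*}
again because $\alpha < \pi$. So $\tilde\Phi$ is holomorphic with Gaussian decay in this strip. Shifting the contour in the inverse transform shows that $\ee^{\pm u/2} \Phi(u)$ has the transform $\tilde\Phi(k \mp \ii/2)$. Hence $\Phi$ and $g = \gamma^{-1} \cosh(u/2) \, \Phi$ both lie in $\mathcal{E}$, and~\eqref{eq:Phi} gives
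\begin{equation*}
r \, (p \, T_+ \pm q \, T_-) \, g = \big( p \, \ee^{-\alpha P} \pm q \, \ee^{\alpha P} \big) \Phi \,.
\end{equation*}
The right-hand side is $r f$ for the upper sign and $\tau(P) (r f)$ for the lower sign.
\end{proof}

\section{Modular flow and modular Hamiltonian}
\label{sec:flow}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $F$ be the indicator function of $\{0,1\}$. Then $F(G^\NS) = 0$, so by the two lemmas $F(G^\eta)$ vanishes on a dense subspace. Thus $0$ and $1$ are not eigenvalues of $G^\eta$, and $K^\eta(t) = [G^\eta/(1-G^\eta)]^{\ii t}$ is a unitary group. By Lemma~\ref{lem:intertwine} it satisfies $K^\eta(t) \, T = T \, U_t$ on $\mathcal{E}$.

Put $\varphi_t(u) = \theta(u) - \theta(u - 2\pi t)$. Eqs.~\eqref{eq:T} and~\eqref{eq:sine} give, respectively,
\begin{equation}
\label{eq:commute}
T_\pm U_t = \ee^{\pm\ii\varphi_t} \, U_t T_\pm \,, \qquad \sin(\varphi_t) \, U_t = \frac{2\pi}{L} \sinh(\pi t) \, r \, U_t \, r \,.
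\end{equation}
For $f$ and $g$ as in Lemma~\ref{lem:split}, the first relation yields
\begin{equation*}
K^\eta(t) f = T \, U_t \, g = \cos(\varphi_t) \, U_t f + \ii \sin(\varphi_t) \, U_t \, (p \, T_+ - q \, T_-) \, g \,.
\end{equation*}
The second relation and Lemma~\ref{lem:split} express the last term through $f$, and we arrive at
\begin{equation}
\label{eq:main}
K^\eta(t) = \cos(\varphi_t) \, U_t + \frac{2\pi\ii}{L} \sinh(\pi t) \, r \, U_t \, \tau(P) \, r \,.
\end{equation}
Every factor in this formula is bounded, so it extends from the dense subspace to all of $L^2(\mathbb{R})$. Summing over the eigenspaces of $h$, we see that $K^\Rh(t)$ is given by the same formula with $\tau$ replaced by the matrix $\tau_h = \sum_j \tau|_{\eta = h_j} \Pi_j$.

It remains to write down the kernels. The translation $U_t$ has the kernel $\delta(2\pi t - u + v)$, which by~\eqref{eq:kernels} becomes $\delta_{ab} \, \delta(\xi_{ab})/[r(u) r(v)]$ in the original coordinates. On its support,~\eqref{eq:sine} reads $\Sigma_{aa} \sin\left[ \frac{\pi}{L} (x-y) \right] = \frac{2\pi}{L} r(u) r(v) \sinh(\pi t)$, and $\cos\varphi_t(u) = \cos\left[ \frac{\pi}{L} (x-y) \right]$. This gives~\eqref{eq:KNS} and the first term of~\eqref{eq:KR}. Next, $\tau(k) = - \tanh\left( \alpha k - \frac{1}{2} \ln\frac{p}{q} \right)$ if $p q \neq 0$, while $\tau = \pm 1$ if $\eta = \pm\frac{1}{2L}$. Comparing~\eqref{eq:tanh} with~\eqref{eq:N}, we find in all cases that
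\begin{equation}
\label{eq:taukernel}
\tau_h(P) \quad\text{has the kernel}\quad \frac{L}{4\pi\ii\ell} \, N(v-u) \,.
\end{equation}
In the second term of~\eqref{eq:main}, $U_t$ changes the argument of $N$ to $2\pi t - u + v$, and the two factors $r$ cancel against those in~\eqref{eq:kernels}. What is left is the second term of~\eqref{eq:KR}.
\end{proof}

Omitting the cosine would change~\eqref{eq:main} by $(1 - \cos\varphi_t) \, U_t$, which is non-zero for every $t \neq 0$. Its presence can also be checked without the lemmas. For $\eta = \pm\frac{1}{2L}$ we have $G^\eta = G_\pm$, so the flow is $\ee^{\pm\ii\theta} U_t \, \ee^{\mp\ii\theta} = (\cos\varphi_t \pm \ii \sin\varphi_t) \, U_t$, in agreement with~\eqref{eq:main}. Without the cosine one obtains $(1 \pm \ii \sin\varphi_t) \, U_t$, which is not unitary.

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
By~\eqref{eq:NSdiag} we have $H^\NS = 2\pi P$, whose domain $\mathcal{D}$ consists of the $f \in \mathcal{H}$ for which the distribution $P f$ is square integrable. In the original coordinates
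\begin{equation*}
H^\NS = 2\pi\ii \, \Sigma \, r \, \partial_x \, r = \ii \, \Sigma \left( \beta \, \partial_x + \tfrac{1}{2} \beta' \right) , \qquad \beta(x) = 2\pi r^2 = 2 L \, \frac{\sin^2\left( \frac{\pi\ell}{L} \right) - \sin^2\left( \frac{\pi x}{L} \right)}{\sin\alpha} \,.
\end{equation*}
The coefficients are bounded, so $\mathcal{D}$ contains $C^1(\mathcal{R}) \otimes \mathbb{C}^2$. For any smooth symmetric $B$ with $B(x,x) = \beta(x)$, the kernel $B(x,y) \, \delta'(x-y)$ acts as $\beta \partial_x + \frac{1}{2} \beta'$. This proves~\eqref{eq:HNS}.

Since $\theta'$ is bounded, $\cos\varphi_t = 1 + \mathcal{O}(t^2)$ uniformly in $u$. Thus~\eqref{eq:main} gives, for every $f \in \mathcal{H}$,
\begin{equation*}
\lim_{t \to 0} \frac{K^\Rh(t) - U_t}{\ii t} \, f = \frac{2\pi^2}{L} \, r \, \tau_h(P) \, r f \,.
\end{equation*}
By Stone's theorem the two generators have the same domain, and
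\begin{equation}
\label{eq:Hop}
H^\Rh = H^\NS + \frac{2\pi^2}{L} \, r \, \tau_h(P) \, r \,.
\end{equation}
The last term is bounded, and~\eqref{eq:taukernel} turns this equation into~\eqref{eq:HR}.

Finally, $\Delta^{\ii t} A |0\rangle = \sigma_t(A) |0\rangle$ for $A \in \mathfrak{A}(\mathcal{R})$. So $A |0\rangle$ lies in the domain of $\ln\Delta$ exactly when $(\ii t)^{-1} [ \sigma_t(A) - A ] |0\rangle$ converges as $t \to 0^+$. The space $\mathcal{D}$ is invariant under complex conjugation, hence is also the domain of $H^\top$. Since $\|\psi(f)\| = \|f\|$, the operator $\sigma_t(\psi(f)) = \psi(K(t)^\top f)$ is norm differentiable for $f \in \mathcal{D}$, with derivative $\ii \psi(H^\top f)$ at $t = 0$. Taking adjoints and using the product rule gives the statement about polynomials and~\eqref{eq:comm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
From~\eqref{eq:tau} and $p - q = 2 L \eta$ we get
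\begin{equation*}
\tau_h(k) = \big[ 2 L h - \tanh(\alpha k) \big] \big[ 1 - 2 L h \tanh(\alpha k) \big]^{-1} \,.
\end{equation*}
For each $k$ this matrix is continuous in $h$ and has norm at most $1$. By dominated convergence $\tau_h(P)$ is strongly continuous in $h$, and the first claim follows from~\eqref{eq:main} and~\eqref{eq:Hop}. For a pure state, the second line of~\eqref{eq:N} reads $n_j = 8\pi\ii\ell \, h_j \, \delta$ for both $j$, which is the second claim.
\end{proof}

\section{Outlook}
\label{sec:outlook}

We have obtained the periodic flow as the image of the antiperiodic one under the difference operator $T$. This also explains its form. A test function splits into two parts, which move along the same geometric orbits and acquire opposite phases. All of the non-locality comes from the splitting, that is, from the division by $E(k)$, and it disappears when $p$ or $q$ vanishes. The operator formulas give some further information at no cost. Lemma~\ref{lem:intertwine}, applied to indicator functions of null sets, together with Lemma~\ref{lem:split} shows that $G^\Rh$ has purely absolutely continuous spectrum. Eq.~\eqref{eq:Hop} gives the bound $\| H^\Rh - H^\NS \| \leq \pi \tan(\pi\ell/L)$ for all $h$.

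Like the theorems of Ref.~\cite{cfp}, ours concern a single interval. The decomposition~\eqref{eq:convex} holds for any region, but the identity~\eqref{eq:basic} does not. It would be interesting to find the operator that replaces $T$ for several intervals, and to know whether one exists at positive temperature, where the perturbation no longer has finite rank.

\end{document}
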